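\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Simplex learning under Gaussian noise: the optimal trade-off between sample size and noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}
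\maketitle

\begin{abstract}
We study the estimation of a $d$-dimensional simplex from uniform samples corrupted by Gaussian noise of unknown covariance. Moving a facet creates a sparse signal, which the noise spreads over a thin layer. By analyzing this layer, we determine the sample complexity up to absolute constants, at every noise level and in every dimension $d\ge4$. Total variation error $\eps$ at relative noise level $\sigma$ takes
$n=\Theta(d^2/\eps+d^3[\sigma+\sigma^6]/\eps^2)$
samples, and a polynomial-time algorithm attains this bound.
\end{abstract}

\section{Introduction}

In the {\bf noisy simplex learning problem}, one observes $n$ independent copies of
$$
Y=X_S+N,\qquad X_S\sim\U_S,\qquad N\sim N(0,\Gamma),
$$
where $\U_S$ is the uniform distribution on a full-dimensional simplex $S\subset\R^d$ and $N$ is independent of $X_S$. Both $S$ and $\Gamma$ are unknown. The task is to output a simplex $\hat S$ with
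$$
\dtv(\hat S,S):=\|\U_{\hat S}-\U_S\|_{\mathrm{TV}}\le\eps .
$$
This is a basic model of unmixing, used for hyperspectral images and for bulk measurements of heterogeneous tissue. See e.g.~\cite{NIS21,SNMK25}.

Here we determine its sample complexity, using an idea from phylogenetics. Mossel and Roch~\cite{MR15} asked how many genes of length $k$ are needed to detect a shift $f$ in the divergence time of two species. In their problem an exponential variable is seen through noise of order $\sigma=1/\sqrt k$. They observed that shifting the exponential amounts to mixing in a {\em sparse signal}, of mass about $f$, just outside its support. When $f\ll\sigma$, the noise spreads this signal over a layer whose null probability is about $\sigma$. The squared Hellinger distance is then of order
\begin{equation}\label{eq:mr}
(f/\sigma)^2\cdot\sigma=f^2/\sigma,
\end{equation}
and an optimal test looks only at the samples below a quantile of order $\sigma$.

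The barycentric coordinates of a uniform point in a simplex are normalized exponentials, so each facet is a boundary of the same kind. We show that~\eqref{eq:mr} governs all of the roughly $d^2$ parameters of a simplex at once, and we find what replaces it when the noise is large. We first review earlier work.

\paragraph{Learning simplices}
Frieze, Jerrum and Kannan~\cite{FJK96} asked whether a simplex can be learned in polynomial time from noiseless samples. Anderson, Goyal and Rademacher~\cite{AGR13} showed that it can, using third moments. Najafi et al.~\cite{NIS21} proved that $O((d^2/\eps)\log(d/\eps))$ noiseless samples suffice for the smallest enclosing simplex. That estimator is NP-hard to compute in general, and it is not consistent under Gaussian noise.

The noisy problem was taken up by Saberi, Najafi, Motahari and Khalaj~\cite{SNMK23,SNMK25}, whose work is the closest to ours. They consider $\Gamma=s^2I$ with $s$ unknown, impose a regularity condition on the shape of $S$, and set $\mathrm{SNR}=\mathrm{diam}(S)/(ds)$. For an exponential-time estimator they state the upper bound
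\begin{equation}\label{eq:saberi}
\tilde O(d^2/\eps^2)\,\exp\big(O(d/\mathrm{SNR}^2)\big),
\end{equation}
and in~\cite{SNMK25} they give a lower bound $\Omega(d^3s^2/\eps^2+d/\eps)$. At constant SNR the two are exponentially far apart. More recently, Li, Guo and Zeng~\cite{LGZ26} analyzed a relaxed minimum-volume estimator under bounded noise of size $O(\eps^2/d)$, and gave a two-point lower bound of order $s/\sqrt n$ on the error under Gaussian noise. These results leave open the dependence on the noise level, and with it the dependence on the dimension.

\paragraph{Our results}
Let $\Sigma_S$ be the covariance matrix of $\U_S$. We say that the {\em noise level} is at most $\sigma$ if
$$
\Gamma\preceq\sigma^2\,\Sigma_S .
$$
Like $\dtv$, this condition is invariant under affine maps, so no assumption on the shape of $S$ is needed. For a regular simplex and isotropic noise, $\sigma$ is of order $1/\mathrm{SNR}$. Define
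$$
n^*=\frac{d^2}{\eps}+\frac{d^3(\sigma+\sigma^6)}{\eps^2}.
$$
The first term is the noiseless floor. Our subject is the second term.

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $c,\eps_0>0$ with the following property. Let $d\ge2$, $\sigma\ge0$ and $0<\eps\le\eps_0$. If an estimator achieves $\dtv(\hat S,S)\le\eps$ with probability at least $2/3$ whenever the noise level is at most $\sigma$, then it uses
$$
n\ge c\,n^*
$$
samples. This holds even if $S$ is a regular simplex of known center and size, and $\Gamma$ is a known multiple of the identity.
\end{theorem}

For small noise the cost is thus linear in $\sigma$, whereas the earlier lower bounds are quadratic. The bound is tight in all three parameters.

\begin{theorem}[Matching upper bound]\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $d\ge4$, $\sigma\ge0$ and $0<\eps<1$. Given $\sigma$, $\eps$ and
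$$
n\ge C\,n^*
$$
samples, a randomized algorithm running in time polynomial in $n$ achieves $\dtv(\hat S,S)\le\eps$ with probability at least $0.9$, for every $S$ and every $\Gamma\preceq\sigma^2\Sigma_S$.
\end{theorem}

Running time is counted in operations on real numbers. The two theorems give three regimes:
$$
n^*\asymp
\begin{cases}
d^2/\eps, & \sigma\le\eps/d,\\
d^3\sigma/\eps^2, & \eps/d\le\sigma\le1,\\
d^3\sigma^6/\eps^2, & \sigma\ge1.
\end{cases}
$$
In particular, the exponential factor in~\eqref{eq:saberi} is unnecessary. Not knowing $\Gamma$ costs only a constant factor, and so does requiring polynomial time.

Noise is harmless exactly when $\sigma=O(\eps/d)$. This is much more restrictive than the condition $\mathrm{SNR}\gtrsim\sqrt d$ proposed in~\cite{SNMK23,SNMK25}. Indeed, at $\mathrm{SNR}=\sqrt d$, Theorem~\ref{thm:lower} requires $\Omega(d^{5/2}/\eps^2)$ samples. Hence~\eqref{eq:saberi}, which is stated for the $\ell_2$ distance in~\cite{SNMK23} and also for total variation in~\cite{SNMK25}, cannot hold in total variation with constants independent of $d$. We make no claim about the $\ell_2$ distance.

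\paragraph{Proof sketch}
The total variation error is, up to constants, the sum of the errors on the $d+1$ facets. Each facet has $d$ parameters, whose errors add in squares. A typical parameter must therefore be estimated to within $f=\eps/d^{3/2}$, and~\eqref{eq:mr} predicts $n=\sigma/f^2=d^3\sigma/\eps^2$.

For the lower bound, we need~\eqref{eq:mr} with a constant free of $d$. We build order $d^2$ perturbations, each of which rotates three barycentric coordinates. Conditioning on the other coordinates leaves a noisy triangle, to which the layer argument applies. For large $\sigma$, the exponent $6$ arises because a rotation does not change the first two moments.

For the upper bound, we replace the quantile of~\cite{MR15} by a soft version. Given a guess $v$ for the normal of a facet, we weight each sample by $e^{-\ip vY/h}$. This selects a fraction of order $h$ of the data, and we lower $h$ towards $\sigma$ as $v$ improves. Such weights shift the mean of a Gaussian but leave its covariance unchanged, so comparing two widths removes $\Gamma$ exactly. This cancellation is known in independent component analysis~\cite{Yer00,GVX14}. We use it with weights steep enough to isolate the layer.

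The procedure is initialized from third moments, as in~\cite{AGR13}, with the tensor decomposition of~\cite{MSS16} and the power iteration of~\cite{AGH14}. Since $\Gamma$ is unknown, we must whiten the data using a higher cumulant, an idea from~\cite{AGMS12,BRV13}. Those papers use the fourth cumulant, whose estimation would cost $\sigma^8$. We use the third, by minimizing a Kempf--Ness function~\cite{KN79,BFG19}. Strong convexity of such a function was used to bound statistical error in~\cite{FM20}.

\paragraph{Organization.}
Section~\ref{section:definitions} sets up coordinates. Theorem~\ref{thm:lower} is proved in Section~\ref{section:lower} and Theorem~\ref{thm:upper} in Section~\ref{section:upper}.

\section{Further definitions}\label{section:definitions}

\paragraph{Some conventions}
The letters $c,C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ are also absolute. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $z_-=\max(-z,0)$.

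A symmetric $3$-tensor $T$ is viewed as a $d\times d^2$ matrix. It maps a matrix $M$ to a vector $T(M)$, its transpose maps a vector $a$ to a matrix $T^\top a$, and $\|T\|$ is the norm of these maps. We write $T(a,a)=T(aa^\top)$.

If $Z$ is a log-concave random vector and $P$ is a polynomial of degree at most $k$, then~\cite[Theorem 7]{CW01}
\begin{equation}\label{eq:cw}
\|P(Z)\|_{L^p}\le(Cp)^k\,\|P(Z)\|_{L^1},\qquad p\ge1 .
\end{equation}
Log-concavity is preserved by products, affine images and exponential tilts.

\paragraph{A standard position}
Let $D=d+1$, and identify $\R^d$ with the hyperplane of $\R^D$ orthogonal to the all-ones vector $\one$. The vectors $u_i=\be_i-\one/D$ satisfy
$$
\ip{u_i}{u_j}=\delta_{ij}-\frac1D,\qquad\sum_iu_i=0,\qquad\sum_iu_iu_i^\top=I\ \text{ on }\R^d .
$$
Let $\ell_i(x)=1+\ip{u_i}x$. The {\em standard simplex} is $S_0=\{x:\ell_i(x)\ge0\text{ for all }i\}$. Throughout, $X$ is uniform on $S_0$ and $L_i=\ell_i(X)$, so that $X=\sum_iL_iu_i$.

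Let $W=(W_1,\dots,W_D)$ have independent exponential entries of mean $1$, and let $\bar W$ be their average. It is classical that we may take
\begin{equation}\label{eq:exp}
W=\bar W L,\qquad\text{with $\bar W$ independent of $L$.}
\end{equation}

\begin{lemma}[Moments]\label{lemma:moments}
Let $T_0=\sum_iu_i^{\otimes3}$, $\kappa_2=\frac D{D+1}$ and $\kappa_3=\frac{2D^2}{(D+1)(D+2)}$. Then
$$
\E X=0,\qquad\E XX^\top=\kappa_2I,\qquad\E X^{\otimes3}=\kappa_3T_0,
$$
and $\Var\ip X{MX}\le C\|M\|_F^2$ for every matrix $M$. Moreover $T_0(I)=0$, $T_0(u_i,u_i)=(1-\frac2D)u_i$ and $T_0T_0^\top=(1-\frac2D)I$.
\end{lemma}
\begin{proof}
By~\eqref{eq:exp}, $\bar WX=\sum_i(W_i-1)u_i$. The first three moments of this sum are $0$, $I$ and $2T_0$, and we divide them by the moments of $\bar W$. Next, $\bar W^2\ip X{MX}$ is a quadratic form in the independent centered variables $W_i-1$, so its variance is $O(\|M\|_F^2)$. Its conditional expectation given $X$ is $\kappa_2^{-1}\ip X{MX}$, whose variance is no larger. The identities for $T_0$ follow from $\ip{u_i}{u_j}^2=(1-\frac2D)\delta_{ij}+D^{-2}$.
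\end{proof}

\begin{lemma}[Facet errors add up]\label{lemma:facets}
Let $\hat\ell_i(x)=c_i[\ell_i(x)+a_i+\ip{g_i}x]$ with $c_i>0$, $a_i\in\R$ and $g_i\in\R^d$. Call $\delta=\sum_i(|a_i|+|g_i|)$ the {\em total error}. If $\delta\le c$, then $\hat S=\{x:\hat\ell_i(x)\ge0\text{ for all }i\}$ is a simplex and $\dtv(\hat S,S_0)\le C\delta$.
\end{lemma}
\begin{proof}
In the coordinates $z=\one+x$, we have $\hat S=\{z:\ip\one z=D,\ Bz\ge0\}$, where the $i$th row of $B-I$ is $a_i\one/D+g_i$. The norms of these rows sum to at most $\delta$. Hence $B-I$ has nuclear norm at most $\delta$, and $\det B=1+O(\delta)$.

Let $y=B^{-\top}\one$, so that $y-\one=-\sum_iy_i(a_i\one/D+g_i)$. This gives in turn $\max_i|y_i|\le2$, $|y-\one|\le2\delta$ and $|\sum_j(y_j-1)|\le2\delta$. So $y$ is positive and $\prod_jy_j=1+O(\delta)$. The matrix $B$ maps $\hat S$ onto the simplex $\{z\ge0:\ip yz=D\}$. Comparing the volumes of the cones with apex $0$, we get
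$$
\frac{\vol\hat S}{\vol S_0}=\frac1{\det B\,\prod_jy_j}=1+O(\delta).
$$
By~\eqref{eq:exp}, and since $B_{ii}\ge1/2$ and $W_i$ has density at most $1$,
$$
\P[X\notin\hat S]\le\sum_i\P[(BW)_i<0]\le2\sum_i\E\Big|\sum_{j\ne i}B_{ij}W_j\Big|=O(\delta).
$$
The last step uses that the inner sum has mean and standard deviation $O(|a_i|+|g_i|)$. We conclude from $\dtv(\hat S,S_0)=1-\vol(\hat S\cap S_0)/\max(\vol\hat S,\vol S_0)$.
\end{proof}

\section{Lower bound}\label{section:lower}

We construct a hypercube of rotated simplices. Neighbors in the cube will be close in the Hellinger distance, defined by $H^2(\P,\Q)=\int(\sqrt{d\P}-\sqrt{d\Q})^2$, once noise is added. Distant points of the cube will be far apart in $\dtv$.

Write $x\wedge y=xy^\top-yx^\top$. For a triple of indices $t=(a,b,c)$, let
$$
G_t=\be_a\wedge\be_b+\be_b\wedge\be_c+\be_c\wedge\be_a .
$$
This matrix is skew-symmetric and $G_t\one=0$, so it generates rotations of $\R^d$. Let $k=\lfloor D/3\rfloor$, place three disjoint copies of $\mathbb Z_k$ in $\{1,\dots,D\}$, and take the triples $(a,b,a+b)$ with one entry in each copy. There are $M=k^2\ge D^2/25$ of them. Any two share at most one index, so the matrices $G_t$ have disjoint supports.

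For $\gamma>0$ and $\tau\in\{0,1\}^M$, set
$$
K_\tau=\gamma\sum_t\tau_tG_t,\qquad R_\tau=\exp(K_\tau),\qquad S_\tau=R_\tau S_0 .
$$
Let $s=\sigma\sqrt{\kappa_2}$, and let $\P_\tau$ be the law of $R_\tau X+sZ$ with $Z$ standard Gaussian. The noise level is then $\sigma$. Theorem~\ref{thm:lower} rests on the next proposition.

\begin{proposition}\label{prop:lower}
Let $\phi=\gamma D^{3/2}$ be at most a small absolute constant.
\begin{enumerate}
\item If $\sigma>0$ and $\tau,\tau'$ differ in one coordinate, then $H^2(\P_\tau,\P_{\tau'})\le C\gamma^2/(\sigma+\sigma^6)$.
\item If $\tau,\tau'$ differ in at least $M/100$ coordinates, then $\dtv(S_\tau,S_{\tau'})\ge c\phi$.
\item There is a distribution $\Q$ such that $\mathrm{KL}(\U_{S_\tau}\|\Q)\le C\phi$ for all $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\phi$ to be a large constant multiple of $\eps$, so that the bound in Part 2 exceeds $2\eps$. This is allowed if $\eps_0$ is small. Draw $\tau$ uniformly, run the estimator, and let $\hat\tau$ minimize $\dtv(\hat S,S_{\hat\tau})$. With probability at least $2/3$ we have $\dtv(S_{\hat\tau},S_\tau)\le2\eps$, and then $\hat\tau$ has fewer than $M/100$ errors. So the expected number of errors is at most $0.35M$.

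By Assouad's lemma (e.g.~\cite{Tsy09}), this expectation is at least $\frac M2(1-\max\|\P_\tau^{\otimes n}-\P_{\tau'}^{\otimes n}\|_{\mathrm{TV}})$, where the maximum is over neighbors. When $\sigma>0$, some neighbors therefore satisfy
$$
0.3^2\le H^2(\P_\tau^{\otimes n},\P_{\tau'}^{\otimes n})\le nH^2(\P_\tau,\P_{\tau'})\le\frac{Cn\eps^2}{D^3(\sigma+\sigma^6)} .
$$
This gives the second term of $n^*$.

For the first term, apply Fano's inequality to each coordinate. By concavity of the binary entropy, the mutual information between $\tau$ and the data is at least $cM$. Removing the noise can only increase it, so by Part 3 it is at most $Cn\eps$. Hence $n\ge cd^2/\eps$.
\end{proof}

\subsection{Some useful lemmas}

Let $\sigma>0$ and let $p$ be the density of $X+sZ$. For a rotation $R$, the density of $RX+sZ$ is $p(R^{-1}y)$. The Fisher information in the direction of a skew-symmetric matrix $K$ with $K\one=0$ is therefore
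$$
\jcal(K)=\int\frac{\ip{\nabla p(y)}{Ky}^2}{p(y)}\,dy .
$$
Let $j(s)$ be the same integral in the plane, with $X$ uniform on a centered equilateral triangle of circumradius $1$ and $K$ the quarter turn. Write $\|K\|_1=\sum_{a,b}|K_{ab}|$.

\begin{lemma}[Reduction to a triangle]\label{lemma:triangle}
With $V=\sqrt{2/3}\,(L_1+L_2+L_3)$, we have
$\jcal(K)\le3\|K\|_1^2\,\E\,j(s/V)$.
\end{lemma}
\begin{proof}
Note that $G_{(a,b,c)}=0$ if $c\in\{a,b\}$, and that $\sum_cG_{(a,b,c)}=D\,\be_a\wedge\be_b+(\be_b-\be_a)\wedge\one$. Since $\sum_{a<b}K_{ab}(\be_b-\be_a)=K^\top\one=0$,
$$
K=\frac1D\sum_{a<b}K_{ab}\sum_{c\ne a,b}G_{(a,b,c)} .
$$
The function $\sqrt\jcal$ is a seminorm invariant under permutations of the indices. Hence $\jcal(K)\le\|K\|_1^2\,\jcal(G_{(1,2,3)})$.

The matrix $G_{(1,2,3)}$ is $\sqrt3$ times a quarter turn on the plane of zero-sum vectors supported on $\{1,2,3\}$, and it vanishes on the orthogonal complement. Given $L_4,\dots,L_D$, the component of $X$ in the complement is fixed. The component in the plane is uniform on a centered equilateral triangle of circumradius $V$. So $p$ is a mixture of densities, each of which has information $3j(s/V)$ by scaling. The claim follows because $\jcal$ is convex in $p$.
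\end{proof}

The next lemma measures the sparse signal, that is, the mass that a rotation moves across a facet. Let $r=\gamma\sqrt D=\phi/D$.

\begin{lemma}[Mass across a facet]\label{lemma:mass}
Let $B=R_{\tau'}^{-1}R_\tau$, let $K_i$ be the $i$th row of $K=K_\tau-K_{\tau'}$, and let $F_i=\{(BW)_i<0\}$. If $\phi\le c$, then for $i\ne j$
$$
\P[F_i]\ge c|K_i|-Cr\gamma D,\qquad\P[F_i\cap F_j]\le Cr^2,\qquad\E\,((BW)_i)_-\le Cr^2 .
$$
\end{lemma}
\begin{proof}
The entries of $K_\tau$, $K_{\tau'}$ and $K$ lie in $\{0,\pm\gamma\}$. So their rows have norm at most $r$, and their operator norms are at most $\gamma D\le1$. Expanding the exponentials, the rows of $B-I-K$ have norm $O(r\gamma D)$. These rows are orthogonal to $\one$, as is $K_i$, and $K_{ii}=0$. Hence
$$
\zeta_i:=\sum_{l\ne i}B_{il}W_l
$$
is within $O(r\gamma D)$ in $L^2$ of $\ip{K_i}W$, which is centered with variance $|K_i|^2$. In particular $\E\zeta_i^2\le Cr^2$. By~\eqref{eq:cw}, $\E\ip{K_i}W_-=\frac12\E|\ip{K_i}W|\ge c|K_i|$.

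Now $(BW)_i=B_{ii}W_i+\zeta_i$, where $\frac12\le B_{ii}\le1$ and $W_i$ is independent of $\zeta_i$. The first bound follows from
$$
\P[F_i]\ge\E\big[1-e^{-(\zeta_i)_-}\big]\ge\E(\zeta_i)_--\E\zeta_i^2 .
$$
The third follows from $\int_0^\infty(w/2-|\zeta_i|)_-\,dw=\zeta_i^2$. For the second, let $\zeta_i',\zeta_j'$ be the sums $\zeta_i,\zeta_j$ with both $W_i$ and $W_j$ omitted. They are $O(r)$ in $L^2$. As $|B_{ij}|,|B_{ji}|\le1/4$, the event $F_i\cap F_j$ forces $W_i+W_j\le4(|\zeta_i'|+|\zeta_j'|)$, which has probability $O(r^2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

We first bound $j(s)$. In the next two claims, $X$ is uniform on the planar triangle $\triangle$ of circumradius $1$, $Y=X+sZ$, and $K$ is the quarter turn.

\paragraph{Low noise regime}
This is the planar form of~\eqref{eq:mr}. The score is of order $1/s$ on a layer of probability of order $s$, and it decays quickly away from that layer.

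\begin{claim}[Low noise: Information]\label{claim:low}
For $s\le1$, we have $j(s)\le C/s$.
\end{claim}
\begin{proof}
Let $m(y)=\E[Z\,|\,Y=y]$. Then $\nabla\log p=-m/s$, so $j(s)\le s^{-2}\,\E[|Y|^2|m(Y)|^2]$. Let $t(y)$ be the distance from $y$ to the complement of $\triangle$. It satisfies $\P[t(X)\le z]\le Cz$ for all $z\ge0$.

If $t(Y)\le s$, then $t(X)\le s(1+|Z|)$. By Jensen's inequality and the independence of $X$ and $Z$,
$$
\E\big[|Y|^2|m(Y)|^2;\ t(Y)\le s\big]\le\E\big[(1+|Z|)^2|Z|^2\cdot Cs(1+|Z|)\big]\le Cs .
$$
If $t(y)>s$, then given $Y=y$ the vector $Z$ is a standard Gaussian conditioned on a set that contains the centered disc of radius $t(y)/s>1$. This disc has Gaussian measure at least $c$ and contributes nothing to the mean. So $|m(y)|\le Ce^{-t(y)/s}$. Since $p\le1/\vol\triangle$,
$$
\E\big[|Y|^2|m(Y)|^2;\ t(Y)>s\big]\le C\,\E e^{-2t(X)/s}\le Cs .
$$
Adding the two bounds proves the claim.
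\end{proof}

\paragraph{High noise regime}
Here the layer covers the whole triangle, and we expand in $1/s$ instead.

\begin{claim}[High noise: Information]\label{claim:high}
For $s\ge1$, we have $j(s)\le C/s^6$.
\end{claim}
\begin{proof}
Let $w=e^{-|X|^2/(2s^2)}$. The density of $Y/s$ relative to the standard Gaussian, and its derivative under rotation of the triangle, are
$$
g(z)=\E\big[we^{\ip zX/s}\big],\qquad\dot g(z)=s^{-1}\,\E\big[w\ip z{KX}e^{\ip zX/s}\big].
$$
By threefold symmetry, $\E[wX]=0$ and $\E[wXX^\top]$ is a multiple of $I$. Since $\ip z{Kz}=0$, the constant and linear terms of the exponential contribute nothing to $\dot g$. Hence $|\dot g(z)|\le s^{-3}|z|^3e^{|z|}$. Also $g(z)\ge e^{-1/2-|z|}$, so $j(s)=\E[\dot g(Z)^2/g(Z)]\le Cs^{-6}$.
\end{proof}

\paragraph{Wrapping up}
We return to dimension $d$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
{\em Part 1.} The two claims give $j(s)\le C\min(s^{-1},s^{-6})$ for all $s>0$. Since $\E V^6\le C$, Lemma~\ref{lemma:triangle} yields
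\begin{equation}\label{eq:fisher}
\jcal(K)\le C\|K\|_1^2/(\sigma+\sigma^6).
\end{equation}
Say $K_{\tau'}=K_\tau+\gamma G_t$. For $z\in[0,1]$, let $A_z=K_\tau+z\gamma G_t$ and $R(z)=\exp(A_z)$. The generator of this path is
$$
K(z):=R(z)^{-1}R'(z)=\gamma\int_0^1e^{-vA_z}G_t\,e^{vA_z}\,dv .
$$
The absolute row and column sums of $A_z$ are at most $\gamma D\le1$, so $\|K(z)\|_1\le6e^2\gamma$. By rotation invariance, the square root of the density of $R(z)X+sZ$ moves in $L^2$ at speed $\frac12\sqrt{\jcal(K(z))}$. Integrating over $z$ and using~\eqref{eq:fisher} gives Part 1.

{\em Part 2.} The two simplices have the same volume. So by~\eqref{eq:exp},
$$
\dtv(S_\tau,S_{\tau'})=\P[R_\tau X\notin S_{\tau'}]=\P\Big[\bigcup_iF_i\Big].
$$
If $K_i$ has $n_i$ nonzero entries, then $|K_i|=\gamma\sqrt{n_i}\ge\gamma n_i/\sqrt D$. Moreover $\sum_in_i\ge6M/100$, so $\sum_i|K_i|\ge c\phi$. By Bonferroni's inequality and Lemma~\ref{lemma:mass},
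$$
\P\Big[\bigcup_iF_i\Big]\ge c\phi-Cr\gamma D^2-CD^2r^2\ge c\phi-C\phi^2 .
$$

{\em Part 3.} Let $\psi(x)=\max_i(\ell_i(x))_-$, and let $\Q$ have density proportional to $e^{-\psi/r}$. Since $\{\psi\le z\}=(1+z)S_0$, the normalizing constant is $\vol(S_0)\,\E(1+rW_1)^d\le\vol(S_0)/(1-dr)$. By~\eqref{eq:exp} and Lemma~\ref{lemma:mass} with $\tau'=0$, we have $\E\psi(R_\tau X)\le CDr^2$. Therefore
$$
\mathrm{KL}(\U_{S_\tau}\|\Q)\le-\log(1-dr)+CDr\le C\phi ,
$$
as required.
\end{proof}

\section{Matching upper bound}\label{section:upper}

From now on $d\ge4$. We say that the data are in {\em $\beta$-good position} if
\begin{equation}\label{eq:good}
Y=AX+\mu+N,\qquad\|A-I\|_F+|\mu|\le\beta ,
\end{equation}
for some unknown $A$ and $\mu$. If $\beta\le1$, then $\Gamma\preceq4\sigma^2I$ in these coordinates. The algorithm moves the data into good position and then, if the noise is small, estimates each facet from its layer.

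\begin{proposition}[Facet estimation]\label{prop:facets}
There is an absolute constant $\eta\in(0,1)$ with the following property. Suppose that $\sigma\le\eta$ and $0<\delta\le\eta^2$, and that the data are in $\beta$-good position with $\beta\le\eta^3$. From $O(d/\delta+d\sigma/\delta^2)$ samples, one can compute in polynomial time affine functions $\hat\ell_i$ such that, with probability at least $0.99$, the functions $x\mapsto\hat\ell_i(Ax+\mu)$ have total error $O(D\delta+\sigma\sqrt D\beta)$.
\end{proposition}

\begin{proposition}[Initialization]\label{prop:init}
Let
$$
\nu=(1+\sigma)^3d/\sqrt n,\qquad\omega=\nu+\sqrt d\,\min(\sigma,\nu)^2,
$$
and suppose that $\omega\le c$. From $3n$ samples, one can compute in polynomial time an affine map which, with probability at least $0.98$, puts the data in $C\omega$-good position.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:upper}}

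\begin{proof}
Apply Proposition~\ref{prop:init} with $n=\lceil Bn^*\rceil$, where $B$ is a large constant. If $\sigma\ge1$, then $\nu^2\le64\eps^2/(Bd)$. If $\sigma<1$, then $\nu^2\le64/B$ and $\sigma d\nu^2\le64\eps^2/B$, and also $\min(\sigma,\nu)^2\le\sqrt\sigma\,\nu$. In both cases we reach a $\beta$-good position with
$$
\beta\le C/\sqrt B,\qquad\min(\sigma,1)\sqrt D\,\beta\le C\eps/\sqrt B .
$$
By affine invariance, it suffices to estimate the simplex in these coordinates.

If $\sigma>\eta$, we output $S_0$. By Cauchy--Schwarz, the functions
$$
\ell_i(Ax+\mu)=\ell_i(x)+\ip{u_i}\mu+\ip{(A-I)^\top u_i}x
$$
have total error at most $\sqrt D\beta$. For $B$ large, Lemma~\ref{lemma:facets} gives $\dtv\le\eps$.

If $\sigma\le\eta$, we apply Proposition~\ref{prop:facets} to fresh samples, with $\delta$ a small constant multiple of $\eps/D$, and output $\{y:\hat\ell_i(y)\ge0\text{ for all }i\}$. This uses $O(d^2/\eps+d^3\sigma/\eps^2)$ samples. For $B$ large, Lemma~\ref{lemma:facets} again gives $\dtv\le\eps$.
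\end{proof}

\subsection{Facet estimation}

Fix a facet $i$. In this subsection we write $u=u_i$, $L=L_i$ and $\bar u=u/|u|^2$, and $\Pi$ is the orthogonal projection of $\R^d$ onto $u^\perp$. The $d$ vectors $\Pi u_j=u_j+u/d$, $j\ne i$, have inner products $\delta_{jl}-1/d$, so they define a standard simplex in $u^\perp$. Slicing $S_0$ parallel to the facet gives
\begin{equation}\label{eq:slice}
X=(L-1)\bar u+\rho X',\qquad\rho=(D-L)/d .
\end{equation}
Here $X'$ is uniform on that smaller simplex and independent of $L$, and $L$ has density $\frac dD(1-z/D)^{d-1}$ on $[0,D]$. Let $T=\sum_{j\ne i}(\Pi u_j)^{\otimes3}$. By Lemma~\ref{lemma:moments} in dimension $d-1$,
\begin{equation}\label{eq:T}
TT^\top=(1-2/d)\,\Pi,\qquad T(\Pi)=0,\qquad T(\bar u\bar u^\top)=0 .
\end{equation}

\paragraph{The layer}
Let $\E_\theta$ denote expectation when the law of $X$ is tilted by $e^{\ip\theta X}$, and let $m(\theta)$ and $\Sigma(\theta)$ be the tilted mean and covariance. The function $q(\lambda)=\E_{-\lambda u}L$ is a ratio of two explicit one-dimensional integrals. Set $\kappa=2D^2/(d(d+2))$.

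\begin{claim}[Layer: Moments]\label{claim:layer}
There is an absolute constant $c_0>0$ such that the following hold for $\theta=-\lambda u+\xi$ with $\lambda\ge1$ and $|\xi|\le c_0$.
\begin{enumerate}
\item[(a)] $c/\lambda\le\E e^{-\lambda L+\ip\xi X}\le C/\lambda$.
\item[(b)] $|m(\theta)|\le C$, $\E_\theta L^2\le C/\lambda^2$ and $|\E_\theta L-q(\lambda)|\le C|\xi|/\lambda$. Also $0\le q(\lambda)\le1/\lambda$ and $|q'(\lambda)|\le2/\lambda^2$.
\item[(c)] $\Var_\theta(\ip X{MX}+\ip aX)\le C(\|M\|_F^2+|a|^2)$ for all symmetric $M$ and all $a$.
\item[(d)] Up to an error of Frobenius norm $O(|\xi|^2+|\xi|/\lambda)$,
$$
\Sigma(\theta)=\tfrac Dd\,\Pi+\Xi(\lambda)+\kappa\,T^\top\xi ,
$$
where $\Xi(\lambda)=O(1/d)\,\Pi+O(1)\,\bar u\bar u^\top$ with scalar coefficients.
\end{enumerate}
\end{claim}
\begin{proof}
Write $\E_0$ for $\E_{-\lambda u}$. Under this tilt, $X'$ keeps its law and remains independent of $L$. The untilted density of $L$ is decreasing, so the tilted $L$ is stochastically dominated by an exponential of mean $1/\lambda$. Thus $\E_0L^k\le k!/\lambda^k$. Since $q'=-\Var_0L$, the bounds on $q$ follow. The untilted density is at most $1$, and at least $1/e$ on $[0,1]$. This gives (a) for $\xi=0$.

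To get (c) for $\xi=0$, substitute~\eqref{eq:slice}. All terms have $L^2$ norm $O(\|M\|_F+|a|)$, except for $\rho^2P'$, where $P'=\ip{X'}{MX'}$. Write this term as $\rho^2(P'-\E P')+\rho^2\E P'$. The first part is controlled by Lemma~\ref{lemma:moments} and $0\le\rho\le2$. For the second, $\Var_0(\rho^2)\le C/d^2$ and $|\E P'|\le\sqrt d\,\|M\|_F$.

Now let $m_0=\E_0X=(q(\lambda)-1)\bar u$ and $\bar X=X-m_0$. By~\eqref{eq:cw}, $\|\ip\xi{\bar X}\|_{L^p}\le Cp|\xi|$ under $\E_0$. Let $\psi=e^{\ip\xi{\bar X}}/\E_0e^{\ip\xi{\bar X}}$ be the density of $\E_\theta$ relative to $\E_0$. For $c_0$ small, summing the exponential series gives
\begin{equation}\label{eq:psi}
\E_0e^{\ip\xi{\bar X}}=1+O(|\xi|^2),\qquad\|\psi-1-\ip\xi{\bar X}\|_{L^2}\le C|\xi|^2 .
\end{equation}
This proves (a). For any polynomial $P$ of degree at most two, Cauchy--Schwarz,~\eqref{eq:psi} and~\eqref{eq:cw} give
$$
|\E_\theta P-\E_0P|\le C|\xi|\sqrt{\Var_0P},\qquad\E_\theta P^2\le C\,\E_0P^2 .
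$$
These imply (b) and (c), as well as $|m(\theta)-m_0|\le C|\xi|$.

For (d), take $P=\ip{\bar X}{M\bar X}$ with $\|M\|_F=1$. By (c) and~\eqref{eq:psi},
$$
\E_\theta P-\E_0P=\E_0[P\ip\xi{\bar X}]+O(|\xi|^2).
$$
Recentering at $m(\theta)$ costs another $O(|\xi|^2)$. So, up to $O(|\xi|^2)$ in Frobenius norm,
$$
\Sigma(\theta)=\E_0[\bar X\bar X^\top]+\E_0[\bar X\bar X^\top\ip\xi{\bar X}].
$$
Substitute $\bar X=(L-q(\lambda))\bar u+\rho X'$, and note that $\E_0\rho^k=(D/d)^k+O(1/(\lambda d))$ for $k\le3$. The first expectation is
$$
(\Var_0L)\,\bar u\bar u^\top+\tfrac dD(\E_0\rho^2)\,\Pi=\tfrac Dd\,\Pi+\Xi(\lambda).
$$
In the second, we sort the terms by the number of factors $X'$. The term with none is $O(|\xi|/\lambda^3)$, and those with one vanish. Those with two are $\Cov_0(L,\rho^2)=O(1/(\lambda d))$ times matrices of Frobenius norm $O(\sqrt d\,|\xi|)$. By Lemma~\ref{lemma:moments}, the term with three is
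$$
(\E_0\rho^3)\frac{2d^2}{(d+1)(d+2)}\,T^\top\xi=\kappa\,T^\top\xi+O(|\xi|/\lambda).
$$
This proves (d).
\end{proof}

\paragraph{Removing the noise}
Assume~\eqref{eq:good} with $\beta\le c$. Under the tilt $e^{\ip\theta Y}$, the vectors $X$ and $N$ remain independent, $X$ is tilted by $A^\top\theta$, and $N$ has law $N(\Gamma\theta,\Gamma)$. The tilted mean and covariance of $Y$ are therefore
\begin{equation}\label{eq:tiltY}
m_Y(\theta)=\mu+A\,m(A^\top\theta)+\Gamma\theta,\qquad\Sigma_Y(\theta)=A\,\Sigma(A^\top\theta)A^\top+\Gamma .
\end{equation}
The share of the initial error that affects facet $i$ is
$$
b=b_i=|(A-I)u|+|(A^{-\top}-I)u|+\beta/d .
$$
We have $b_i\le C\beta$ and, by Cauchy--Schwarz, $\sum_ib_i\le C\sqrt D\beta$.

Let $v_*=c_*A^{-\top}u$, with $c_*$ chosen so that $v_*\in u+u^\perp$, and let $t_*=\ip{v_*}\mu-c_*$. Then $|c_*-1|+|v_*-u|\le Cb$ and
\begin{equation}\label{eq:truefacet}
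\ip{v_*}{Ax+\mu}-t_*=c_*\ell_i(x).
\end{equation}
So $(v_*,t_*)$ describes the true facet. Consider a guess $v\in u+u^\perp$, with error $\Delta=v-v_*\in u^\perp$, and a width $h$. We call the pair $(v,h)$ {\em admissible} if
$$
\sigma\le h,\qquad0<h\le1/2,\qquad|\Delta|\le c_0h/16 .
$$
Set $\theta=-v/h$. For $1\le k\le8$, Claim~\ref{claim:layer} then applies to $kA^\top\theta$, with
\begin{equation}\label{eq:lambda}
\lambda=kc_*/h,\qquad\xi=-kA^\top\Delta/h .
\end{equation}
By~\eqref{eq:tiltY}, neither of the following quantities depends on $\Gamma$:
\begin{align*}
U&=\frac h{\kappa(1-2/d)}\,T\big(\Sigma_Y(\theta)-\Sigma_Y(2\theta)\big),\\
t&=\ip v{2m_Y(\theta)-m_Y(2\theta)}-2q(1/h)+q(2/h).
\end{align*}

\begin{claim}[Layer: Bias]\label{claim:bias}
If $(v,h)$ is admissible, then $U\in u^\perp$ and
$$
|U-\Delta|\le C\big(\beta+h+|\Delta|/h\big)|\Delta|+Chb,\qquad|t-t_*|\le C(|\Delta|+hb).
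$$
\end{claim}
\begin{proof}
The range of $T$ is $u^\perp$. By Claim~\ref{claim:layer}(d) and~\eqref{eq:lambda}, up to $O(|\Delta|^2/h^2+|\Delta|)$ in Frobenius norm,
$$
\Sigma_Y(\theta)-\Sigma_Y(2\theta)=A\Big[\Xi(c_*/h)-\Xi(2c_*/h)+\frac\kappa h\,T^\top(A^\top\Delta)\Big]A^\top .
$$
We apply $T$, which has norm at most $1$, and use~\eqref{eq:T}. Each matrix $\Xi$ satisfies $T(\Xi)=0$, so it contributes at most
$$
\|A\Xi A^\top-\Xi\|_F\le C\big(\beta/d+|(A-I)u|\big)\le Cb .
$$
The last term contributes $\frac\kappa h[(1-2/d)\Delta+O(\beta|\Delta|)]$. This gives the first bound.

For $k=1,2$, equation~\eqref{eq:truefacet} and Claim~\ref{claim:layer}(b) give
\begin{align*}
\ip v{\mu+A\,m(kA^\top\theta)}&=t_*+c_*\E_{kA^\top\theta}L+O(|\Delta|)\\
&=t_*+c_*q(kc_*/h)+O(|\Delta|)\\
&=t_*+q(k/h)+O(|\Delta|+hb).
\end{align*}
The second bound follows.
\end{proof}

\paragraph{Sampling error}
Given a batch of samples $Y_l$, let $\hat m_Y(\theta)$ and $\hat\Sigma_Y(\theta)$ be their mean and covariance under weights proportional to $e^{\ip\theta{Y_l}}$. Substituting these in the definitions of $U$ and $t$ gives estimates $\hat U$ and $\hat t$. The failure probability below is small enough for a union bound over the facets, with no logarithmic loss.

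\begin{claim}[Layer: Sampling error]\label{claim:sampling}
Let $(v,h)$ be admissible, $0<\alpha\le1$ and $B\ge C$. If the batch has size $n\ge Bd/(h\alpha^2)$, then
$$
|\hat U-U|+|\hat t-t|\le C\alpha h
$$
with probability at least $1-C/(B^2d)$.
\end{claim}
\begin{proof}
Fix $\vartheta\in\{\theta,2\theta\}$, and let $w=e^{\ip\vartheta Y}/\E e^{\ip\vartheta Y}$. For $p=2,4$, the noise contributes a factor at most $e^{C\sigma^2/h^2}\le C$ to $\E w^p$. (This is why the width cannot go below $\sigma$.) With Claim~\ref{claim:layer}(a), we get
\begin{equation}\label{eq:weights}
\E w^p\le Ch^{1-p}.
\end{equation}
Let $\bar Y=Y-m_Y(\vartheta)$ and
$$
g=\Big(1,\ \bar Y,\ \ip v{\bar Y}/h,\ T\big(\bar Y\bar Y^\top-\Sigma_Y(\vartheta)\big)\Big)\in\R^{2d+2},
$$
so that $\E[wg]=(1,0,0,0)$. We check that, under the tilt $p\vartheta$, every unit linear functional of $g$ has second moment $O(1)$.
\begin{itemize}
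\item The vector $\bar Y$ has mean of norm $O(1)$ and covariance $\preceq CI$. This follows from Claim~\ref{claim:layer}(b,c) and $|\Gamma\vartheta|\le C\sigma^2/h\le Ch$.
\item By~\eqref{eq:truefacet}, $\ip vY-t_*=c_*L+\ip\Delta{AX+\mu}+\ip vN$. This is $O(h)$ in $L^2$ under both tilts $\vartheta$ and $p\vartheta$. Hence so is $\ip v{\bar Y}$.
\item A unit functional of the last block is $\ip{\bar Y}{M\bar Y}-\tr(M\Sigma_Y(\vartheta))$ with $\|M\|_F\le1$. Its mean is $O(1)$, by the first item and because $\|\Sigma_Y(p\vartheta)-\Sigma_Y(\vartheta)\|_F\le C$ by Claim~\ref{claim:layer}(d). For its variance, write $\bar Y=AX+N'+a$, with $N'\sim N(0,\Gamma)$ and $|a|\le C$. The terms in $X$ alone are handled by Claim~\ref{claim:layer}(c). Those in $N'$ alone have variance $O(1)$ since $\Gamma\preceq CI$. The cross term has second moment $O(\|M\|_F^2)$ by independence.
\end{itemize}
By~\eqref{eq:cw}, the fourth moments are also $O(1)$. Now $\E[w^p\ip ag^p]$ equals $\E w^p$ times the $p$th moment of $\ip ag$ under the tilt $p\vartheta$. So by~\eqref{eq:weights}, the centered vector $Z=wg-\E[wg]$ satisfies
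$$
\E\ip aZ^2\le C/h,\qquad\E\ip aZ^4\le C/h^3\qquad\text{for all unit }a .
$$
Let $\bar Z$ be the average of $Z$ over the batch. Then $\E|\bar Z|^2\le Cd/(nh)\le C\alpha^2/B$. Since $nh\ge d$,
$$
\Var|\bar Z|^2\le\frac{\E|Z|^4}{n^3}+\frac{2\|\Cov Z\|_F^2}{n^2}\le\frac{Cd^2}{(nh)^3}+\frac{Cd}{(nh)^2}\le\frac{C\alpha^4}{B^2d}.
$$
By Chebyshev's inequality, $|\bar Z|\le\alpha/2$ except with probability $C/(B^2d)$.

On that event, the average of $w$ is at least $1/2$. Dividing the other blocks by this average gives, at $\vartheta$,
$$
|\hat m_Y-m_Y|\le\alpha,\qquad|\ip v{\hat m_Y-m_Y}|\le\alpha h,\qquad|T(\hat\Sigma_Y-\Sigma_Y)|\le\alpha+\alpha^2 .
$$
The claim follows from the definitions of $\hat U$ and $\hat t$.
\end{proof}

\paragraph{Wrapping up}
We now shrink the layer geometrically.

\begin{proof}[Proof of Proposition~\ref{prop:facets}]
Let $r_j=\eta^22^{-j}$, and let $J$ be the first index with $r_J\le\delta$. For $0\le j\le J$, set
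$$
h_j=\max(\sigma,r_j/\eta)\le\eta,\qquad\alpha_j=\eta r_j/h_j,\qquad B_j=B\,(3/2)^{J-j},
$$
where $B$ is a large constant. Round $j$ uses width $h_j$ and a fresh batch of $\lceil B_jd/(h_j\alpha_j^2)\rceil$ samples, shared by all facets. We start from $v_0=u$. In round $j<J$ we set $v_{j+1}=v_j-\hat U$. In round $J$ we compute $\hat t$ and return $\hat\ell_i(y)=\ip{v_J}y-\hat t$.

Since $r_j\ge2^{J-j-1}\delta$, the number of samples is
$$
O\Big(d\sum_j(3/2)^{J-j}\Big[\frac\sigma{r_j^2}+\frac1{r_j}\Big]\Big)=O\Big(\frac{d\sigma}{\delta^2}+\frac d\delta\Big).
$$
The probability that Claim~\ref{claim:sampling} fails for some facet in some admissible round is at most $D\sum_jC/(B_j^2d)\le0.01$. Assume that it never does.

Let $C_1$ be the larger of the constants in the error bounds of Claims~\ref{claim:bias} and~\ref{claim:sampling}. It does not depend on $\eta$. We show by induction that, for $\eta$ small enough,
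\begin{equation}\label{eq:induction}
|\Delta_j|:=|v_j-v_*|\le r_j+2C_1\sigma b .
\end{equation}
This holds for $j=0$ because $b\le C\eta^3$. If it holds for $j$, then $|\Delta_j|\le2\eta h_j$, so round $j$ is admissible. The two claims give
\begin{align*}
|\Delta_{j+1}|&\le4C_1\eta|\Delta_j|+C_1(\sigma+r_j/\eta)b+C_1\eta r_j\\
&\le\tfrac14|\Delta_j|+C_1\sigma b+\tfrac14r_j\le r_{j+1}+2C_1\sigma b .
\end{align*}
This proves~\eqref{eq:induction}. In round $J$, the same claims give $|\hat t-t_*|\le C(\delta+\sigma b)$. By~\eqref{eq:truefacet},
$$
\hat\ell_i(Ax+\mu)=c_*\ell_i(x)+\ip{\Delta_J}{Ax+\mu}+t_*-\hat t .
$$
So facet $i$ adds $O(\delta+\sigma b_i)$ to the total error. Summing over $i$ completes the proof.
\end{proof}

\subsection{Agnostic initialization}

It remains to reach a good position with no knowledge of $S$ or $\Gamma$. We use the following result of Ma, Shi and Steurer.

\begin{lemma}[{\cite[Theorem 1.1]{MSS16}}]\label{lemma:mss}
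There is a randomized polynomial-time algorithm which, given a symmetric $3$-tensor $T$, outputs with probability at least $0.99$ a set of vectors with the following property. For every orthonormal set $\{a_i\}$, the squared Hausdorff distance between the two sets is at most $C\|T-\sum_ia_i^{\otimes3}\|$.
\end{lemma}

\paragraph{Empirical moments}
Split the samples into $n$ triples $(Y,Y',Y'')$, and form $V=6^{-1/3}(2Y-Y'-Y'')$ from each. The vector $V$ is centered, and its third moment is the third cumulant of $Y$, to which the noise contributes nothing. Let $\hat\mu$ be the sample mean of the $Y$s, and let
$$
\hat\Sigma=\frac1{6^{1/3}\kappa_2n}\sum_lV_lV_l^\top,\qquad\hat T=\frac1{\kappa_3n}\sum_lV_l^{\otimes3}.
$$
Write $Y=A_0Y^\circ+\mu_0$, where $Y^\circ$ is $X$ plus noise of level at most $\sigma$. Let $\mu^\circ,\Sigma^\circ,T^\circ$ be the same statistics computed from $Y^\circ$. Then $\hat\mu=A_0\mu^\circ+\mu_0$, $\hat\Sigma=A_0\Sigma^\circ A_0^\top$ and $\hat T=A_0^{\otimes3}T^\circ$. By Lemma~\ref{lemma:moments}, $\E T^\circ=T_0$ and $I\preceq\E\Sigma^\circ\preceq(1+\sigma^2)I$. Set $\ecal=T^\circ-T_0$.

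\begin{claim}[Empirical moments]\label{claim:empirical}
If $\nu\le1$, then with probability at least $0.99$,
$$
|\mu^\circ|+\|\Sigma^\circ-\E\Sigma^\circ\|_F+\Big(\sum_i|\ecal(u_i,u_i)|^2\Big)^{1/2}+\|\ecal\|\le C\nu .
$$
\end{claim}
\begin{proof}
By Markov's inequality, it suffices to bound the expectation of each term. The vectors $Z_l=A_0^{-1}V_l/(1+\sigma)$ are centered and log-concave, with covariance $\preceq2I$. By~\eqref{eq:cw}, in any fixed $L^p$,
$$
\ip a{Z_1}=O(|a|),\qquad|Z_1|=O(\sqrt d),\qquad\ip{Z_1}{Z_2}=O(\sqrt d).
$$
Each of the first three terms is the norm of a centered vector with $O(d^2)$ coordinates, each of variance $O((1+\sigma)^6/n)$. So these terms have expectation $O(\nu)$.

For the last term, let $F=\sum_l\chi_lZ_l^{\otimes3}$, with independent uniform signs $\chi_l$. By symmetrization, $\E\|\ecal\|\le C(1+\sigma)^3\E\|F\|/n$. We have
$$
FF^\top=\sum_l|Z_l|^4Z_lZ_l^\top+\sum_{l\ne l'}\chi_l\chi_{l'}\ip{Z_l}{Z_{l'}}^2Z_lZ_{l'}^\top .
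$$
By H\"older's inequality, the mean of the first sum has operator norm $O(nd^2)$. Its deviation from the mean has expected squared Frobenius norm at most $n\E|Z_1|^{12}\le Cnd^6\le Cn^2d^4$, since $n\ge d^2$. The second sum has expected squared Frobenius norm at most
$$
2n^2\,\E\big[\ip{Z_1}{Z_2}^4|Z_1|^2|Z_2|^2\big]\le Cn^2d^4 .
$$
Hence $\E\|F\|^2\le Cnd^2$ and $\E\|\ecal\|\le C\nu$.
\end{proof}

We work on the event of Claim~\ref{claim:empirical} from now on. Off that event, the iterations below are simply stopped after the stated number of steps.

\paragraph{Whitening}
The sample covariance is biased by $\Gamma$. Unless the noise is very small, we use it only as a starting point.

\begin{claim}[Whitening]\label{claim:whitening}
One can compute in polynomial time a matrix $Q$ such that $QA_0=RP$, where $R$ is orthogonal, $P$ is symmetric and $\|P-I\|_F\le C\omega$.
\end{claim}
\begin{proof}
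Let $Q_0=\hat\Sigma^{-1/2}$. The positive factor in the polar decomposition of $Q_0A_0$ is $(\Sigma^\circ)^{-1/2}$. If $\sigma\le\nu$, then $\|\Sigma^\circ-I\|_F\le C\nu+\sqrt d\,\sigma^2\le C\omega$, and we take $Q=Q_0$.

Suppose that $\sigma>\nu$, so that $\omega=\nu+\sqrt d\,\nu^2$. For invertible $Q$, let $T_Q=Q^{\otimes3}\hat T$ and
$$
\Phi(Q)=\|T_Q\|_F^2-6(1-\tfrac2D)\log|\det Q|,\qquad G(Q)=T_QT_Q^\top-(1-\tfrac2D)I .
$$
Both $\Phi$ and $\|G\|_F$ are unchanged if $Q$ is multiplied on the left by an orthogonal matrix. For symmetric $M$ with $\|M\|_F=1$, let
$$
\tilde M=M\otimes I\otimes I+I\otimes M\otimes I+I\otimes I\otimes M .
$$
Then $\|\tilde M\|\le3$ and $(e^{zM})^{\otimes3}=e^{z\tilde M}$, so
\begin{equation}\label{eq:derivatives}
\frac d{dz}\Phi(e^{zM}Q)=6\tr\big(M\,G(e^{zM}Q)\big),\qquad\frac{d^2}{dz^2}\Phi(e^{zM}Q)=4\|e^{z\tilde M}\tilde MT_Q\|_F^2 .
\end{equation}

{\em A small gradient suffices.} At $Q=A_0^{-1}$ we have $T_Q=T_0+\ecal$. Since $\ecal T_0^\top=\sum_i\ecal(u_i,u_i)u_i^\top$, Lemma~\ref{lemma:moments} and Claim~\ref{claim:empirical} give
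$$
\|G(A_0^{-1})\|_F\le2\|\ecal T_0^\top\|_F+\sqrt d\,\|\ecal\|^2\le C\omega .
$$
Further, since $\sum_{i,j}\ip{u_i}{Mu_j}^2=1$ and $D\ge5$,
\begin{equation}\label{eq:curvature}
\|\tilde MT_0\|_F^2=3\Big(1-\frac2D\Big)+6\sum_{i,j}\ip{u_i}{Mu_j}^2\ip{u_i}{u_j}\ge3-\frac{12}D\ge\frac35 .
\end{equation}
As $\|\tilde M\ecal\|_F\le3\|\ecal\|\le C\nu$, it follows that $\|\tilde MT^\circ\|_F\ge1/2$.

Any invertible $Q$ can be written as $Re^{zM}A_0^{-1}$, with $R$ orthogonal, $M$ as above and $z\ge0$. By~\eqref{eq:derivatives}, the function $\varphi(z)=\Phi(e^{zM}A_0^{-1})$ satisfies $\varphi'(0)\ge-C\omega$ and $\varphi''(z)\ge e^{-6z}$. Hence
$$
6\|G(Q)\|_F\ge\varphi'(z)\ge c\min(z,1)-C\omega .
$$
For $\omega$ small, this has two consequences. First, $\Phi\ge\Phi(A_0^{-1})-1$ everywhere. Second, if $\|G(Q)\|_F\le\omega$, then $z\le C\omega$, so $Q$ satisfies the claim with $P=e^{zM}$.

{\em Finding a small gradient.} Start from $Q_0$ and, as long as $g:=\|G(Q)\|_F>\omega$, replace $Q$ by
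$$
\exp\Big(-\frac{G(Q)}{20(\|T_Q\|_F^2+d)}\Big)\,Q .
$$
The step length is $z=g/(20(\|T_Q\|_F^2+d))\le1/20$. By~\eqref{eq:derivatives}, $\Phi$ decreases by at least $6zg-25z^2\|T_Q\|_F^2\ge zg$. Taking the trace of $G(Q)$ shows that $\|T_Q\|_F^2\le\sqrt d\,g+d$, so the decrease is at least $c\omega^2/d$.

The singular values of $Q_0A_0$ lie in $[1/(2+2\sigma),2]$, and $\|T^\circ\|_F^2\le4d$. Therefore $\Phi(Q_0)-\Phi(A_0^{-1})\le Cd(1+\sigma)$. The loop stops within $Cd^2(1+\sigma)/\omega^2\le Cn$ steps.
\end{proof}

\paragraph{Recovering the rotation}
Only $R$ is left to find.

\begin{proof}[Proof of Proposition~\ref{prop:init}]
Take $Q$ from Claim~\ref{claim:whitening}, let $v_i=Ru_i$, and write
$$
Q^{\otimes3}\hat T=(RP)^{\otimes3}T^\circ=\sum_iv_i^{\otimes3}+\ecal' .
$$
Since $\|T_0\|\le1$, we have $\|\ecal'\|\le C\omega$. By Lemma~\ref{lemma:moments},
$$
|\ecal'(v_i,v_i)|=\big|P\,T^\circ(Pu_i,Pu_i)-(1-\tfrac2D)u_i\big|\le C|\ecal(u_i,u_i)|+C|(P-I)u_i| .
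$$
Therefore
\begin{equation}\label{eq:diagonal}
\sum_i|\ecal'(v_i,v_i)|^2\le C\omega^2 .
\end{equation}

The vectors $a_i=v_i+\one/D$ form an orthonormal basis of $\R^D$. Since $\sum_iv_i=0$ and $\sum_iv_iv_i^\top=I$, the difference $\sum_ia_i^{\otimes3}-\sum_iv_i^{\otimes3}$ does not depend on $R$. We can thus compute
$$
T^+=Q^{\otimes3}\hat T+\sum_i\be_i^{\otimes3}-T_0=\sum_ia_i^{\otimes3}+\ecal' .
$$
Apply Lemma~\ref{lemma:mss} to $T^+$. Its output falls into $D$ well-separated clusters, and we keep one vector from each. The labeling of the vertices in $A_0$ was arbitrary, so we may assume that these vectors satisfy $|\hat a_i-a_i|\le C\sqrt\omega$.

Now repeat the update $\hat a_i\leftarrow T^+(\hat a_i,\hat a_i)/|T^+(\hat a_i,\hat a_i)|$. If $z=|\hat a_i-a_i|\le c$, then $\sum_{j\ne i}\ip{a_j}{\hat a_i}^2\le z^2$, and so
$$
T^+(\hat a_i,\hat a_i)=\ip{a_i}{\hat a_i}^2a_i+O\big(z^2+\omega z+|\ecal'(v_i,v_i)|\big).
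$$
The new error is at most $z/2+C|\ecal'(v_i,v_i)|$. By~\eqref{eq:diagonal}, after $O(\log n)$ updates we have $\sum_i|\hat a_i-a_i|^2\le C\omega^2$.

Let $\hat v_i$ be the projection of $\hat a_i$ onto $\R^d$, and let $\hat R=\sum_i\hat v_iu_i^\top$. As $R=\sum_iv_iu_i^\top$, we have $\|\hat R-R\|_F\le C\omega$. The map $y\mapsto\hat R^\top Q(y-\hat\mu)$ puts the data in the form~\eqref{eq:good}, with $A=\hat R^\top RP$ and $\mu=-A\mu^\circ$. These satisfy $\|A-I\|_F+|\mu|\le C\omega$.
\end{proof}

\begin{remark}
The restriction $d\ge4$ comes from~\eqref{eq:curvature}, and some restriction is unavoidable for whitening by third cumulants. For $d=1$, the tensor $T_0$ vanishes. For $d=3$, it is a multiple of the cubic $x_1x_2x_3$ in suitable coordinates, and this cubic is preserved by every diagonal matrix of determinant $1$. We do not claim an upper bound for $d\le3$.
\end{remark}

\begin{thebibliography}{SNMK25}

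\bibitem[AGH+14]{AGH14}
A.~Anandkumar, R.~Ge, D.~Hsu, S.~Kakade, and M.~Telgarsky.
Tensor decompositions for learning latent variable models.
{\em J. Mach. Learn. Res.}, 15, 2014.

\bibitem[AGMS12]{AGMS12}
S.~Arora, R.~Ge, A.~Moitra, and S.~Sachdeva.
Provable ICA with unknown Gaussian noise, and implications for Gaussian mixtures and autoencoders.
arXiv:1206.5349, 2012.

\bibitem[AGR13]{AGR13}
J.~Anderson, N.~Goyal, and L.~Rademacher.
Efficient learning of simplices.
In {\em COLT}, pages 1020--1045, 2013.

\bibitem[BFG+19]{BFG19}
P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter, and A.~Wigderson.
Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and polytopes.
In {\em FOCS}, 2019.

\bibitem[BRV13]{BRV13}
M.~Belkin, L.~Rademacher, and J.~Voss.
Blind signal separation in the presence of Gaussian noise.
In {\em COLT}, 2013.

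\bibitem[CW01]{CW01}
A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$.
{\em Math. Res. Lett.}, 8:233--248, 2001.

\bibitem[FJK96]{FJK96}
A.~Frieze, M.~Jerrum, and R.~Kannan.
Learning linear transformations.
In {\em FOCS}, 1996.

\bibitem[FM20]{FM20}
C.~Franks and A.~Moitra.
Rigorous guarantees for Tyler's M-estimator via quantum expansion.
In {\em COLT}, 2020.

\bibitem[GVX14]{GVX14}
N.~Goyal, S.~Vempala, and Y.~Xiao.
Fourier PCA and robust tensor decomposition.
In {\em STOC}, 2014.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In {\em Algebraic Geometry}, Lecture Notes in Math.~732. Springer, 1979.

\bibitem[LGZ26]{LGZ26}
J.~Li, Y.~Guo, and Z.~Zeng.
Scalable minimum-volume simplex estimation with non-asymptotic analysis.
arXiv:2609.25576, 2026.

\bibitem[MR15]{MR15}
E.~Mossel and S.~Roch.
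Distance-based species tree estimation under the coalescent: information-theoretic trade-off between number of loci and sequence length.
arXiv:1504.05289, 2015.

\bibitem[MSS16]{MSS16}
T.~Ma, J.~Shi, and D.~Steurer.
Polynomial-time tensor decompositions with sum-of-squares.
In {\em FOCS}, 2016. arXiv:1610.01980.

\bibitem[NIS+21]{NIS21}
A.~Najafi, S.~Ilchi, A.~H. Saberi, S.~A. Motahari, B.~H. Khalaj, and H.~R. Rabiee.
On statistical learning of simplices: unmixing problem revisited.
{\em Ann. Statist.}, 49(3):1626--1655, 2021.

\bibitem[SNMK23]{SNMK23}
S.~A.~H. Saberi, A.~Najafi, A.~Motahari, and B.~Khalaj.
Sample complexity bounds for learning high-dimensional simplices in noisy regimes.
In {\em ICML}, pages 29514--29541, 2023.

\bibitem[SNMK25]{SNMK25}
S.~A.~H. Saberi, A.~Najafi, A.~Motahari, and B.~Khalaj.
Fundamental limits of learning high-dimensional simplices in noisy regimes.
arXiv:2506.10101, 2025.

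\bibitem[Tsy09]{Tsy09}
A.~B. Tsybakov.
{\em Introduction to Nonparametric Estimation}.
Springer, 2009.

\bibitem[Yer00]{Yer00}
A.~Yeredor.
Blind source separation via the second characteristic function.
{\em Signal Processing}, 80:897--902, 2000.

\end{thebibliography}

\end{document}
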